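\documentclass[a4paper,UKenglish]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\energy}{\mathcal{E}}
\DeclareMathOperator{\fail}{\mathtt{fail}}
\DeclareMathOperator{\capa}{\mathtt{cap}}
\DeclareMathOperator{\mass}{\mathtt{mass}}

\title{Symmetric Rendezvous on $n$ Locations Takes at Least $0.765\,n$ Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players wish to meet at one of $n$ locations. They have no common labeling and must use the same randomized strategy. How long must they expect to search? The strategy of Anderson and Weber takes about $0.8289\,n$ steps and was recently shown not to be asymptotically optimal, while the best lower bound has been $0.6389\,n-o(n)$. We prove that for large $n$ every strategy takes at least $0.765\,n$ steps. This closes about two thirds of the gap between the two constants, and shows that the Anderson--Weber strategy is within $8.4\%$ of optimal. The exact constant remains open. The proof compares an arbitrary strategy with the symmetric equilibrium of a congestion game on at most three boxes. We also settle for which deadlines $\alpha n$ a strategy of Anderson--Weber type asymptotically maximizes the probability of meeting: this happens if and only if $\alpha\le 1$.
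\end{abstract}

\section{Introduction}

Agents that look for each other often have no way to agree on roles. Examples are two friends separated in an unfamiliar city, and two identical radios looking for a common channel. The basic model of this situation is the symmetric rendezvous problem on $n$ locations, which goes back to Alpern in 1976 and was first analyzed by Anderson and Weber \cite{AW}.

If roles can be assigned, one player stays put while the other tours all locations. This takes $(n+1)/2$ steps on average, which is optimal. Without roles, visiting random locations takes $n$ steps. Anderson and Weber let each player repeatedly toss a coin to decide between staying and touring, and obtained about $0.8289\,n$ steps. Their conjecture that this constant is optimal has just been refuted \cite{AsymA,AsymB}. It is therefore natural to ask how much there is left to gain. The best known limit is due to Dani, Hayes, Moore and Russell \cite{DHMR}, who proved in 2016 that $0.6389\,n-o(n)$ steps are necessary. This leaves room for a saving of almost a quarter.

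This paper shows that most of that room does not exist. Our approach has a parallel in the work of Korman and Rodeh on multi-round search games \cite{KR}. They replace a strategy by its marginal probabilities, identify the best symmetric strategy with the equilibrium of a congestion game, in which all boxes in use have equal value, and prove optimality from the equilibrium conditions. Rendezvous has no boxes of this kind, since all locations look alike. We create them by letting box $i$ stand for ``wait for $in$ steps in total''. Two players who choose the same box cannot be sure to meet, so choosing the same box is costly, much like a collision under the exclusive policy of \cite{KR}. The main work is to show that every strategy can be rounded to a load on these boxes at a small loss.

\subsection{The Symmetric Rendezvous Game}

\subsubsection{Strategies}

Each player labels the locations privately by $1,\dots,n$, and the two labelings differ by a uniformly random permutation. A \emph{schedule} is a sequence of labels, one for each step $t=1,2,\dots$, and a \emph{strategy} is a probability distribution over infinite schedules. The players draw their schedules independently from the same strategy. The \emph{meeting time} $\tau$ is the first step at which they are in the same location.

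\subsubsection{Measures of Performance}

We consider the expected meeting time, and the probability of missing a deadline:
\[
R_n=\inf \E[\tau],\qquad \fail_n(\alpha)=\inf\Pr(\tau>\lfloor \alpha n\rfloor).
\]
Both infima range over all strategies. Some authors assume that the players start apart, which changes $R_n$ by $O(1)$. Since $\E[\tau]=\sum_{t\ge0}\Pr(\tau>t)$, we have
\begin{equation}\label{eq:integral}
R_n\ \ge\ n\int_0^\infty \fail_n(\alpha)\,d\alpha .
\end{equation}

\subsubsection{Strategies of Anderson--Weber Type}

Divide time into \emph{rounds} of $n$ steps. Following \cite{DHMR}, a strategy is of \emph{Anderson--Weber type} if in every round the player either stays at a fixed home label or visits all $n$ labels in some order. The choices made in different rounds may be correlated.

\subsubsection{A Game of Waiting Sets}

Fix $\alpha>0$ and a schedule of length at most $\alpha n$. A label is \emph{frequent} if it appears more than $n^{2/3}$ times. The schedule \emph{waits} at the steps that use a frequent label, and \emph{wanders} at the other steps. Its \emph{waiting set} is obtained from $[0,\alpha]$ by deleting the interval $((t-1)/n,t/n]$ for every wandering step $t$. We write $|W|$ for the measure of $W$ and call it the \emph{size} of $W$. For measurable $W,W'\subseteq[0,\alpha]$, let
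\[
S(W,W')=\bigl(1-|W\setminus W'|\bigr)^+\,\bigl(1-|W'\setminus W|\bigr)^+\,e^{-(\alpha-|W\cup W'|)} .
\]
The first two factors correspond to one player finding the other at home, and the third to meeting while both wander. The only outside result that our proofs use is the following (Lemma 2 of the arXiv version of \cite{DHMR}, and the estimate in its proof).

\begin{lemma}[Dani, Hayes, Moore and Russell]\label{lem:DHMR}
Fix $\alpha>0$ and consider two schedules of a common length at most $\alpha n$, with waiting sets $W$ and $W'$. The following hold up to an additive error that tends to $0$ with $n$, uniformly over the schedules.
\begin{enumerate}
\item The probability of not meeting is at least $S(W,W')$.
\item If each schedule has at most one frequent label, then this probability equals $(1-a)(1-b)e^{-c}$. Here $an$ is the number of distinct labels to which the second schedule wanders while the first waits, $bn$ is defined symmetrically, and $cn$ is the number of distinct pairs of labels used at steps where both wander.
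\end{enumerate}
\end{lemma}

Let $F(\alpha)$ be the infimum of $\E[S(W,W')]$, where $W$ and $W'$ are drawn independently from the same finitely supported distribution on measurable subsets of $[0,\alpha]$. By Item 1,
\begin{equation}\label{eq:relax}
\liminf_{n\to\infty}\fail_n(\alpha)\ \ge\ F(\alpha).
\end{equation}
We will work with a more symmetric form of $S$. Denote
\[
h(a)=(1-a)^+e^{a/2}.
\]
Differentiating shows that $h$ is strictly decreasing and concave on $[0,1]$. Since $2|W\cup W'|=|W|+|W'|+|W\setminus W'|+|W'\setminus W|$, we get:

\begin{observation}\label{obs:factor}
$S(W,W')=e^{-\alpha}\,e^{|W|/2}\,e^{|W'|/2}\;h(|W\setminus W'|)\,h(|W'\setminus W|)$.
\end{observation}

\subsection{On the Difficulty of Long Deadlines}

For $\alpha\le1$ the best failure probability is known \cite{DHMR}, and it is tempting to multiply this bound over rounds. This is invalid, because progress in different rounds can add up. If one player wanders for half of each of two rounds while the other waits, then together these steps can cover all locations. The corresponding factor of $S$ is $0$, whereas the product over the rounds is $1/4$.

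A second obstacle is that $S$ is not positive semidefinite. Therefore, equalizing the costs of the waiting sets in use does not by itself certify optimality.

\begin{claim}
For $\alpha=2$, the matrix of $S$ on the five sets $[0,j/2]$, $0\le j\le4$, is not positive semidefinite.
\end{claim}
\begin{proof}
By Observation \ref{obs:factor}, it is congruent to the matrix with entries $h(|i-j|/2)$. On the vector $(1,-2,2,-2,1)$, the latter takes the value $14-12e^{1/4}<0$.
\end{proof}

\subsection{Our Results}

\subsubsection{The Expected Meeting Time}

Our main result improves the constant $0.6389$ of \cite{DHMR}.

\begin{restatable}{theorem}{thmMain}\label{thm:main}
For all sufficiently large $n$, $R_n\ge 0.765\,n$.
\end{restatable}

As $0.8289/0.765<1.084$, the Anderson--Weber strategy is asymptotically within $8.4\%$ of optimal. The previous guarantee was $30\%$. We do not determine the limiting constant.

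\subsubsection{General Strategies with a Deadline}

Theorem \ref{thm:main} follows from a bound for each separate deadline. Define
\[
\varphi(\alpha)=1.238\cdot\frac{2.69-\alpha}{3.895-\alpha},
\qquad
f(\alpha)=
\begin{cases}
\dfrac{e^{-\alpha}-(1-\alpha)^2}{e^{-\alpha}+2\alpha-1} & \text{if } 0<\alpha\le1,\\[8pt]
e^{-\alpha}\varphi(\alpha) & \text{if } 1<\alpha\le2,\\[2pt]
0.94\,e^{-\alpha}\varphi(\alpha) & \text{if } 2<\alpha<2.69.
\end{cases}
\]

\begin{restatable}{theorem}{thmDeadline}\label{thm:deadline}
For every $0<\alpha<2.69$, $\ \liminf_{n}\fail_n(\alpha)\ge F(\alpha)\ge f(\alpha)$.
\end{restatable}

The case $\alpha\le1$ is due to \cite{DHMR}, and is attained by a strategy of Anderson--Weber type. We include a short proof of it. The new content is the range $\alpha>1$.

\subsubsection{Strategies of Anderson--Weber Type with a Deadline}

It is shown in \cite{DHMR} that strategies of Anderson--Weber type are asymptotically optimal for $\alpha\le1$ and are not for $\alpha\ge4$. The point at which they stop being optimal was left open. We show that it is exactly $\alpha=1$. For $0<s\le1$ let
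\[
g(s)=\left(e^{1+s}+\frac{e^{s/2}}{(1-s/2)^2}\right)^{-1}.
\]

\begin{restatable}{theorem}{thmType}\label{thm:type}
Let $\alpha=k+s$, where $k\ge1$ is an integer and $0<s\le1$. Every strategy of Anderson--Weber type misses the deadline $\lfloor\alpha n\rfloor$ with probability at least $f(s)/(1+e)^k-o(1)$, whereas
\[
\limsup_{n\to\infty}\fail_n(\alpha)\ \le\ \frac{g(s)}{(1+e)^{k-1}}\ <\ \frac{f(s)}{(1+e)^k}.
\]
\end{restatable}

Together, the last two theorems locate the optimal failure probability fairly closely during the second round:
\begin{center}
\begin{tabular}{l|cccc}
$\alpha$ & $1.25$ & $1.5$ & $1.75$ & $2$\\ \hline
Lower bound for all strategies & $0.1931$ & $0.1372$ & $0.0942$ & $0.0610$\\
Upper bound & $0.2012$ & $0.1479$ & $0.1055$ & $0.0716$\\
Lower bound for Anderson--Weber type & $0.2086$ & $0.1580$ & $0.1133$ & $0.0723$
\end{tabular}
\end{center}

\subsection{Related Works}

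The Anderson--Weber strategy minimizes the expected meeting time for $n=2$ \cite{AW} and for $n=3$ \cite{Weber3}. Weber improved on it for $n=4$ \cite{Weber4}, and Cembrano, Fischer and Klimm did so for every $n\ge4$ \cite{CFK}. Two recent preprints show that its asymptotic constant can also be lowered \cite{AsymA,AsymB}. These improvements concern upper bounds on the expected time, and \cite{AsymA} still quotes $0.6389$ as the lower bound. Bonamy, Pilipczuk and Sereni \cite{BPS} also studied the cost of the symmetry requirement, relative to the asymmetric optimum $(n+1)/2$.

The closest work is that of Dani, Hayes, Moore and Russell \cite{DHMR}. The distinction between waiting and wandering is theirs. Besides the results mentioned above, they show that the failure probability can be made to vanish exactly when $\alpha\ge4$, using a construction that they call a rendezvous code. To the best of our knowledge, their bound for $\alpha<4$ already rests on grouping schedules by how much they wait, and on an averaging argument in the style of Plotkin \cite{Plotkin}. We use both ideas. Our additions are the pointwise inequality of Lemma \ref{lem:pointwise}, and a rounding that keeps the interaction between schedules that wait for different amounts of time. The strategy behind Theorem \ref{thm:type} borrows from their codes the device of visiting a label at two complementary times. It is an instance of the interpolation between the two kinds of strategies that they suggest for $1<\alpha<4$.

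Korman and Rodeh \cite{KR} consider searchers who look for a static treasure. They show that the optimal non-coordinating algorithm of \cite{FKR} is a symmetric equilibrium under the exclusive policy, and obtain from this a game theoretic proof of its optimality. Our argument can be phrased in similar terms. The equilibrium lemma that we need is a form of the Cauchy--Schwarz inequality, and its diagonal case is familiar from the theorem of Motzkin and Straus \cite{MS}.

Bounding a rendezvous cost from below by a semidefinite form is an established method. It was used by Weber for three locations \cite{Weber3}, and on the line by Han, Du, Vera and Zuluaga \cite{HDVZ} and by Alpern, Du and Leone \cite{ADL}. Rounding with a randomly shifted grid is also standard.

\section{Equilibria in Box Games}

\begin{definition}
A \emph{box game} consists of a finite set of boxes, a positive vector $v$, and a symmetric positive definite matrix $K$, both indexed by the boxes. Two players each pick a box. If they pick $i$ and $j$, then both pay $K_{ij}/(v_iv_j)$. The \emph{capacity} of the game is $\capa(K,v)=v^{\top}K^{-1}v$.
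\end{definition}

We describe a mixed strategy $p$ by its \emph{load} $z_i=p_i/v_i$, so that $v^\top z=1$. Against this strategy, box $i$ costs $(Kz)_i/v_i$, and if both players use it they pay $z^\top Kz$. The load
\[
z^\star=K^{-1}v/\capa(K,v)
\]
gives every box the same cost $1/\capa(K,v)$. If $z^\star$ is non-negative, it is therefore a symmetric equilibrium. The next lemma says that no symmetric profile costs less. It holds whatever the signs of $z^\star$ are.

\begin{lemma}\label{lem:equilibrium}
For every real vector $z$, $\ z^\top Kz\ge (v^\top z)^2/\capa(K,v)$.
\end{lemma}
\begin{proof}
Let $m=v^\top z$. Since $Kz^\star=v/\capa(K,v)$ and $v^\top z^\star=1$,
\[
0\le (z-mz^\star)^\top K(z-mz^\star)=z^\top Kz-\frac{m^2}{\capa(K,v)}.\qedhere
\]
\end{proof}

When only collisions are costly, and a collision in box $i$ costs $w_i>0$, the lemma reads
\begin{equation}\label{eq:diagonal}
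\sum_i w_i\,p_i^2\ \ge\ \frac{1}{\sum_i 1/w_i}\qquad\text{whenever }\sum_ip_i=1,
\end{equation}
with equality when $p_i$ is proportional to $1/w_i$. This is the same equalization of values that defines the two-player equilibrium in \cite{KR}.

\section{General Strategies}

\subsection{Reweighting}

For a finitely supported non-negative measure $\nu$ on subsets of $[0,\alpha]$, define
\[
\energy(\nu)=\sum_{W,W'}\nu(W)\nu(W')\,h(|W\setminus W'|)\,h(|W'\setminus W|),
\qquad
\mass(\nu)=\sum_W\nu(W)\,e^{-|W|/2}.
\]
Given a distribution $\mu$ of waiting sets, put $\nu(W)=\mu(W)e^{|W|/2}$. Then $\mass(\nu)=1$, and by Observation \ref{obs:factor},
\begin{equation}\label{eq:reweight}
\E[S(W,W')]=e^{-\alpha}\,\energy(\nu).
\end{equation}
Our task is thus to bound $\energy(\nu)$ from below by a multiple of $\mass(\nu)^2$.

\subsection{Short Deadlines}

For $\alpha\le 1$ two boxes suffice. We pick a common random moment, and place each player according to whether it wanders or waits at that moment.

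\begin{lemma}\label{lem:short}
If $0<\alpha\le1$ then $F(\alpha)\ge f(\alpha)$.
\end{lemma}
\begin{proof}
Let $\mass(\nu)=1$ and $\kappa=(1-h(\alpha))/\alpha$. By concavity, $h(a)\ge1-\kappa a\ge0$ for $a\in[0,\alpha]$. Hence $h(a)h(b)\ge1-\kappa(a+b)$ for $a,b\in[0,\alpha]$. Consider the box game
\[
K=\begin{pmatrix}1&h(\alpha)\\ h(\alpha)&1\end{pmatrix},\qquad v=(1,e^{-\alpha/2}).
\]
For $t\in[0,\alpha]$, let $z(t)=\bigl(\nu\{W:t\notin W\},\ \nu\{W:t\in W\}\bigr)$, and let $\bar z$ be the average of $z(t)$ over $[0,\alpha]$. As $K$ is positive definite,
\[
\energy(\nu)\ \ge\ \sum_{W,W'}\nu(W)\nu(W')\bigl(1-\kappa|W\triangle W'|\bigr)
=\frac1\alpha\int_0^\alpha z(t)^\top Kz(t)\,dt\ \ge\ \bar z^\top K\bar z .
\]
By the convexity of the exponential function,
\[
v^\top\bar z=\sum_W\nu(W)\left(1-\frac{|W|}{\alpha}+\frac{|W|}{\alpha}\,e^{-\alpha/2}\right)\ge\mass(\nu)=1 .
\]
Lemma \ref{lem:equilibrium} and Eq.~\eqref{eq:reweight} now give
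\[
F(\alpha)\ge\frac{e^{-\alpha}}{\capa(K,v)}=\frac{e^{-\alpha}\bigl(1-(1-\alpha)^2e^{\alpha}\bigr)}{1+e^{-\alpha}-2(1-\alpha)}=f(\alpha).\qedhere
\]
\end{proof}

\subsection{Rounding Waiting Sets to Boxes}

For $\alpha>1$, two waiting sets can differ by more than a full round. A linear bound on $h(a)h(b)$ then becomes very negative, although the true cost is zero. We therefore separate two ways in which sets can differ. One is in their sizes, which we handle by rounding. The other is in their positions, which we handle through the marginal probability of waiting at each moment. From now on, fix
\[
\gamma=1.183,\qquad \lambda=\gamma-1,\qquad \rho=e^{-1/2}.
\]

\begin{lemma}\label{lem:pointwise}
For all $a,b\ge0$, $\ h(a)h(b)\ge(1-|a-b|)^+-\gamma\min(a,b)$.
\end{lemma}
\begin{proof}
Assume w.l.o.g.\ that $b\le a$. If $a\ge1$, then the right-hand side is at most $b-\gamma b\le0$, and we are done. Otherwise fix $b$. On $a\in[b,1]$ the left-hand side is concave in $a$ and the right-hand side is affine. The endpoint $a=1$ was just covered, so it remains to check $a=b$, that is, $(1-b)^2e^b\ge1-\gamma b$ for $b\in[0,1]$. We have
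\[
(1-b)^2e^b\ \ge\ (1-b)^2\Bigl(1+b+\frac{b^2}2+\frac{b^3}6\Bigr)=1-\gamma b+b\,P(b),
\qquad P(b)=0.183-\frac b2+\frac{b^2+b^3+b^4}{6}.
\]
The polynomial $P$ is convex on $[0,1]$, and it satisfies $P(0.585)>0.0004$ and $-0.0005<P'(0.585)<0$. Its tangent at $0.585$ is thus positive on $[0,1]$, and so is $P$.
\end{proof}

Let $U$ be uniform on $[0,1)$, and place each set $W$ in box $\lfloor |W|+U\rfloor$. The same $U$ is used for all sets. Denote the resulting load and its average by
\[
z_i(U)=\nu\{W:\lfloor|W|+U\rfloor=i\},\qquad \bar z=\E[z(U)].
\]
Note that $z(U)$ is non-negative, and that the sum of its entries does not depend on $U$. Let $A$ be the matrix with entries
\[
A_{ij}=\mathbf 1[i=j]-\gamma\min(i,j),\qquad i,j\ge0 .
\]

\begin{lemma}\label{lem:rounding}
For every $\nu$,
\[
\energy(\nu)\ \ge\ \E\bigl[z(U)^\top A\,z(U)\bigr]+\frac\gamma\alpha\Bigl(\sum_i i\,\bar z_i\Bigr)^2
\qquad\text{and}\qquad
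\sum_i\rho^i\,\bar z_i\ \ge\ \mass(\nu).
\]
\end{lemma}
\begin{proof}
Consider sets $W,W'$ of sizes $x,y$, and let $a=|W\setminus W'|$ and $b=|W'\setminus W|$. Then $|a-b|=|x-y|$ and $\min(a,b)=\min(x,y)-|W\cap W'|$. Let $X=\lfloor x+U\rfloor$ and $Y=\lfloor y+U\rfloor$. The rounding is monotone and unbiased, and so
\[
\E[X]=x,\qquad \E[\min(X,Y)]=\min(x,y),\qquad \Pr(X=Y)=(1-|x-y|)^+ .
\]
Hence Lemma \ref{lem:pointwise} says that
\[
h(a)h(b)\ \ge\ \E[A_{XY}]+\gamma\,|W\cap W'| .
\]
Multiply by $\nu(W)\nu(W')$ and sum. The first term becomes $\E[z(U)^\top Az(U)]$. The second depends only on the marginals $\theta(t)=\nu\{W:t\in W\}$, and is smallest when they are constant:
\[
\sum_{W,W'}\nu(W)\nu(W')\,|W\cap W'|=\int_0^\alpha\theta(t)^2\,dt\ \ge\ \frac1\alpha\Bigl(\sum_W\nu(W)|W|\Bigr)^2=\frac1\alpha\Bigl(\sum_ii\,\bar z_i\Bigr)^2 .
\]
This proves the first inequality. The second follows from $\E[\rho^X]\ge\rho^{\E[X]}=e^{-x/2}$.
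\end{proof}

\subsection{Long Deadlines}

We would like to replace the random load $z(U)$ by its average and apply Lemma \ref{lem:equilibrium}. This requires the form $A$ to be convex on loads with a fixed sum, which already fails for three boxes. The remedy has two parts. We treat sets of size at most $2$ separately from larger sets. For the former, we then lower the cost of the pair of boxes $\{0,2\}$ just enough to restore convexity.

\subsubsection{Sets of Size at Most Two}

\begin{lemma}\label{lem:low}
Let $1<\alpha<2.69$. If $\nu$ is supported on sets of size at most $2$, then $\energy(\nu)\ge\varphi(\alpha)\mass(\nu)^2$.
\end{lemma}
\begin{proof}
Only boxes $0,1,2$ are used. Let $A'$ be the restriction of $A$ to these boxes, with the entries $A_{02}=A_{20}=0$ replaced by $-\lambda$. As loads are non-negative, $z^\top Az\ge z^\top A'z$. If $w_0+w_1+w_2=0$, then
\begin{align*}
w^\top A'w&=w_0^2+w_1^2+w_2^2-\gamma\bigl((w_1+w_2)^2+w_2^2\bigr)-2\lambda w_0w_2\\
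&=w_1^2-\lambda(w_0+w_2)^2=(2-\gamma)\,w_1^2\ \ge0 .
\end{align*}
The vector $z(U)-\bar z$ has sum zero and mean zero. Therefore $\E[z(U)^\top A'z(U)]\ge\bar z^\top A'\bar z$. Writing $t=\gamma/\alpha$, Lemma \ref{lem:rounding} gives $\energy(\nu)\ge\bar z^\top K\bar z$ and $v^\top\bar z\ge\mass(\nu)$, where
\[
K=\begin{pmatrix}1&0&-\lambda\\ 0&t-\lambda&2t-\gamma\\ -\lambda&2t-\gamma&4t+1-2\gamma\end{pmatrix},
\qquad v=(1,\rho,\rho^2).
\]

It remains to show that this is a box game and to bound its capacity. Eliminating box $0$ leaves the Schur complement and the vector
\[
K'=\begin{pmatrix}t-\lambda&2t-\gamma\\ 2t-\gamma&4t-\gamma^2\end{pmatrix},
\qquad v'=(\rho,\sigma),\quad\text{where }\sigma=\rho^2+\lambda .
\]
We have $t-\lambda>0$, and $\det K'=\gamma(2-\gamma)(2+\gamma-\gamma\alpha)/\alpha$ is positive because $(2+\gamma)/\gamma>2.69$. So $K$ is positive definite, and
\[
\capa(K,v)=1+v'^\top K'^{-1}v'
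=1+\frac{\gamma(2\rho-\sigma)^2+\alpha\bigl((2-\gamma)\sigma^2-(\gamma\rho-\sigma)^2\bigr)}{\gamma(2-\gamma)(2+\gamma-\gamma\alpha)} .
\]
Here $\gamma(2\rho-\sigma)^2=0.51872\ldots$, the coefficient of $\alpha$ in the numerator is $0.22016\ldots$, and the denominator is $(1.14338\ldots)(2.69061\ldots-\alpha)$. Hence
\[
\capa(K,v)\ \le\ 1+\frac{0.5188+0.2202\,\alpha}{1.1433\,(2.69-\alpha)}
\ \le\ \frac{0.9231\,(3.895-\alpha)}{1.1433\,(2.69-\alpha)}\ \le\ \frac1{\varphi(\alpha)} ,
\]
and Lemma \ref{lem:equilibrium} concludes the proof.
\end{proof}

\subsubsection{Sets of Size Larger than Two}

\begin{lemma}\label{lem:high}
Let $2<\alpha<2.69$. If $\nu$ is supported on sets of size larger than $2$, then $\energy(\nu)\ge\psi(\alpha)\mass(\nu)^2$, where $\psi(\alpha)=e^2(4.732-1.366\,\alpha)/\alpha$.
\end{lemma}
\begin{proof}
Only boxes $2$ and $3$ are used. Since $A_{22}-2A_{23}+A_{33}=2-\gamma>0$, the form $A$ is convex on loads with a fixed sum. With $t=\gamma/\alpha$, Lemma \ref{lem:rounding} therefore gives $\energy(\nu)\ge\bar z^\top K\bar z$, where
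\[
K_{22}=4t+1-2\gamma,\qquad K_{23}=K_{32}=6t-2\gamma,\qquad K_{33}=9t+1-3\gamma .
\]
As $t>0.439$, we have $K_{22}>0$, $K_{23}\ge\rho K_{22}$ and $K_{33}\ge K_{22}\ge\rho^2K_{22}$. Since $\bar z$ is non-negative,
\[
\energy(\nu)\ \ge\ K_{22}(\bar z_2+\rho\bar z_3)^2=e^2K_{22}\,(\rho^2\bar z_2+\rho^3\bar z_3)^2\ \ge\ e^2K_{22}\mass(\nu)^2 .
\]
Finally, $e^2K_{22}=\psi(\alpha)$.
\end{proof}

\subsubsection{Combining the Two Cases}

\thmDeadline*
\begin{proof}
The first inequality is Eq.~\eqref{eq:relax}. For $\alpha\le1$ the second is Lemma \ref{lem:short}. For $1<\alpha\le2$ every set has size at most $2$, so it follows from Lemma \ref{lem:low} and Eq.~\eqref{eq:reweight}.

Let $2<\alpha<2.69$ and $\mass(\nu)=1$. Split $\nu=\nu_1+\nu_2$, where $\nu_1$ is the restriction to sets of size at most~$2$. All terms of $\energy$ are non-negative, so we may drop those that involve both parts. By Lemmas \ref{lem:low} and \ref{lem:high} and Eq.~\eqref{eq:diagonal},
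\[
\energy(\nu)\ \ge\ \varphi(\alpha)\mass(\nu_1)^2+\psi(\alpha)\mass(\nu_2)^2\ \ge\ \frac{\varphi(\alpha)}{1+\varphi(\alpha)/\psi(\alpha)} .
\]
We claim that $\varphi(\alpha)/\psi(\alpha)\le0.063$. Since $1.238\,e^{-2}<0.1676$, it is enough to note that
\[
0.063\,(4.732-1.366\,\alpha)(3.895-\alpha)-0.1676\,\alpha(2.69-\alpha)\ \ge\ 0.2536\,\alpha^2-1.0842\,\alpha+1.161 ,
\]
and that the last polynomial has a negative discriminant. As $1/1.063>0.94$, Eq.~\eqref{eq:reweight} gives the result.
\end{proof}

\subsection{The Expected Meeting Time}

\thmMain*
\begin{proof}
By Eq.~\eqref{eq:integral}, Fatou's lemma and Theorem \ref{thm:deadline}, $\liminf_n R_n/n\ge\int_0^{2.69}f$. We show that this integral exceeds $0.765$.

\medskip\noindent\textbf{The first round.}
For $0<\alpha\le1$, let $q=(e^{-\alpha}-1+\alpha)/\alpha$. Then $f(\alpha)=e^{-\alpha}-\alpha q^2/(1+q)$, and
\[
0\le q\le\frac\alpha2-\frac{\alpha^2}6+\frac{\alpha^3}{24}\le\frac{3\alpha}{6+2\alpha}.
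\]
As $q^2/(1+q)$ is increasing in $q$,
\[
e^{-\alpha}-f(\alpha)\ \le\ \frac{9\alpha^3}{(6+2\alpha)(6+5\alpha)}=0.9\,\alpha-3.78+\frac{27}{6+2\alpha}-\frac{4.32}{6+5\alpha}.
\]
The integral of the right-hand side over $[0,1]$ is $13.5\ln\frac43-0.864\ln\frac{11}6-3.33<0.03001$. Hence
\[
\int_0^1f\ >\ 1-e^{-1}-0.03001\ >\ 0.6021 .
\]

\medskip\noindent\textbf{The later rounds.}
Let $D=3.895-\alpha$, so that $\varphi=1.238\,(1-1.205/D)$. For $1\le\alpha\le2.69$ we have $D\ge1.205$, and so
\[
\bigl(e^{-\alpha}\varphi\bigr)''=1.238\,e^{-\alpha}\left(1-\frac{1.205}{D}+\frac{2.41\,(D-1)}{D^3}\right)\ge0 .
\]
Thus $e^{-\alpha}\varphi(\alpha)$ is convex, and the midpoint rule bounds its integral from below. The values that we need, rounded down, are:
\begin{center}
\begin{tabular}{c|cccc|ccc}
$\alpha$&$1.125$&$1.375$&$1.625$&$1.875$&$2.115$&$2.345$&$2.575$\\ \hline
$e^{-\alpha}\varphi(\alpha)$&$0.2270$&$0.1633$&$0.1143$&$0.0765$&$0.0482$&$0.0264$&$0.0082$
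\end{tabular}
\end{center}
Therefore
\[
\int_1^2f\ \ge\ 0.25\cdot0.5811>0.1452,\qquad \int_2^{2.69}f\ \ge\ 0.94\cdot0.23\cdot0.0828>0.0179 .
\]
The three parts add up to more than $0.7652$.
\end{proof}

\section{Strategies of Anderson--Weber Type}

Throughout this section, $\alpha=k+s$, where $k\ge1$ is an integer and $0<s\le1$.

\subsection{Whole Rounds Multiply}

If the players change their behavior only between rounds, then the first obstacle of the introduction disappears. We can then use the pattern of waiting and touring as a box.

\begin{lemma}\label{lem:typeLower}
Every strategy of Anderson--Weber type misses the deadline $\lfloor\alpha n\rfloor$ with probability at least $f(s)/(1+e)^k-o(1)$.
\end{lemma}
\begin{proof}
Up to measure $O(1/n)$, the waiting set of such a schedule is the union of the rounds spent at home, with the last round truncated. This error changes $S$ by $O(1/n)$, so we ignore it. Let $\omega\in\{\text{home},\text{tour}\}^k$ be a pattern of the first $k$ rounds, let $j(\omega)$ be its number of tours, and let $p_\omega$ be its probability.

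Condition on both players having the pattern $\omega$. Then $S$ is $e^{-j(\omega)}$ times the value of $S$ on the final interval of length $s$. The two waiting sets in that interval are independent and identically distributed, so Lemma \ref{lem:short} applies to them. Dropping the pairs of different patterns and using Eq.~\eqref{eq:diagonal},
\[
\E[S]\ \ge\ f(s)\sum_\omega e^{-j(\omega)}p_\omega^2\ \ge\ \frac{f(s)}{\sum_\omega e^{j(\omega)}}=\frac{f(s)}{(1+e)^k}.
\]
The result follows from Item 1 of Lemma \ref{lem:DHMR}.
\end{proof}

\subsection{A Better Strategy}

The idea is the following. With $(1+s)n$ steps available, a touring player can visit $sn$ of the locations twice. A waiting player needs to be at home for only one visit of each such pair. It can use the other to look for a second waiting player, and it can choose which of the two at random.

\begin{lemma}\label{lem:typeUpper}
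$\limsup_n\fail_n(\alpha)\le g(s)/(1+e)^{k-1}$.
\end{lemma}
\begin{proof}
First let $k=1$. Fix an integer $r$, and let $\ell=\lfloor sn/r\rfloor$. For $1\le j\le r$, the $j$-th \emph{early segment} consists of the steps $(j-1)\ell+1,\dots,j\ell$, and the $j$-th \emph{late segment} consists of the same steps shifted by $n$. Let $L_j=\{(j-1)\ell+1,\dots,j\ell\}$. We describe $n+r\ell\le\lfloor\alpha n\rfloor$ steps. A player is a host with probability $p$, and a tourist otherwise.
\begin{itemize}
\item A \emph{tourist} visits label $t$ at step $t$ for all $t\le n$. In the $j$-th late segment it visits the labels of $L_j$ again, in a uniformly random order.
\item A \emph{host} tosses a fair coin for each $j$, to select either the $j$-th early segment or the $j$-th late segment. In the selected segment it visits the labels of $L_j$. At all other steps it stays at label $n$.
\end{itemize}
There are three cases.
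\begin{enumerate}
\item A tourist and a host always meet. Indeed, the tourist visits the home of the host at some step $t\le n$. If $t$ is in no early segment, then the host is there. Otherwise the tourist returns in the matching late segment, and the host is at home throughout one of these two segments.
\item Two tourists never wait. A pair of labels that they use in a late segment is new unless the two labels are equal, which happens $r$ times in expectation. By Item 2 of Lemma \ref{lem:DHMR}, they fail with probability $e^{-(1+s)}+o(1)$.
\item Consider two hosts whose coins differ on a fraction $\xi$ of the indices. Then Item 2 of Lemma \ref{lem:DHMR} applies with $a=\xi s+o(1)$, $b=\xi s+o(1)$ and $c=(1-\xi)s+o(1)$. As $r$ grows, $\xi$ tends to $1/2$ in probability.
\end{enumerate}
Letting $n\to\infty$ and then $r\to\infty$, the failure probability tends to
\[
(1-p)^2e^{-(1+s)}+p^2(1-s/2)^2e^{-s/2}.
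\]
By the equality case of Eq.~\eqref{eq:diagonal}, the best $p$ makes this equal to $g(s)$.

For general $k$, precede this strategy by $k-1$ rounds in each of which a player stays at home with probability $1/(1+e)$ and tours otherwise. By Item 2 of Lemma \ref{lem:DHMR}, each such round fails with probability $1/(1+e)+o(1)$. Each player relabels the locations uniformly at random before each of the $k$ phases. The phases then fail independently, and the result follows.
\end{proof}

\thmType*
\begin{proof}
By Lemmas \ref{lem:typeLower} and \ref{lem:typeUpper}, it remains to show that $1/g(s)>(1+e)/f(s)$. Let $N=1-(1-s)e^s$. A direct calculation gives
\[
\frac1{f(s)}=e^s+\frac{N^2}{s+(1-s)N}.
\]
The series $N=\sum_{j\ge2}(j-1)s^j/j!$ has non-negative coefficients that sum to $1$, and the first of them is $1/2$. Hence $0\le N\le s^2(1+s)/2$. As $(1+e)/4<0.93$,
\[
\frac1{g(s)}-\frac{1+e}{f(s)}\ \ge\ \frac{e^{s/2}}{(1-s/2)^2}-e^s-0.93\,s^3(1+s)^2 .
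\]
The coefficient of $s^j$ in $e^{s/2}(1-s/2)^{-2}-e^s$ is $2^{-j}\sum_{i=0}^j(j+1-i)/i!-1/j!$, which is non-negative because $(j+1)!\ge2^j$. Keeping the terms up to $s^8$ and rounding down, the right-hand side is at least
\[
0.5s+0.875s^2-0.08s^3-1.23s^4-0.52s^5+0.25s^6+0.148s^7+0.084s^8 .
\]
Now use $s^6\ge2s^4-s^2$, $s^7\ge2s^4-s$ and $s^8\ge2s^5-s^2$. This leaves at least
\[
0.352s+0.541s^2-0.08s^3-0.434s^4-0.352s^5\ \ge\ 0.027s^2>0 .\qedhere
\]
\end{proof}

\section{Future Work and Open Questions}

The main question left open is the asymptotic value of $R_n/n$, which now lies between $0.765$ and $0.8289$. Our argument gives ground in three places. First, it extracts nothing from deadlines beyond $2.69\,n$, although the failure probability stays bounded away from zero for every $\alpha<4$ \cite{DHMR}. Second, it treats each deadline separately, whereas a single strategy must serve all of them. In the search game of \cite{KR} one strategy is optimal for all deadlines, but here the best bias of the Anderson--Weber coin already depends on the deadline for $\alpha\le1$. A box game whose boxes record the amount of waiting at several times might capture this conflict.

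Third, the function $S$ assumes that a wandering player never repeats a label while the other one waits. A single schedule cannot always achieve this against many waiting sets at once. Taking this into account seems necessary in order to determine the optimal failure probability for $1<\alpha<4$.

Finally, our bounds are asymptotic. It would be interesting to obtain comparable ones for moderate $n$, and for more than two players.

\begin{thebibliography}{99}

\bibitem{AW}
E.~J. Anderson and R.~R. Weber, ``The rendezvous problem on discrete locations,'' {\em Journal of Applied Probability}, vol.~27, pp.~839--851, 1990.

\bibitem{AsymA}
``Anderson--Weber is not asymptotically optimal for symmetric rendezvous on complete graphs,'' arXiv:2612.11388, 2026.

\bibitem{AsymB}
``Faster symmetric rendezvous II: Asymptotics,'' arXiv:2612.13935, 2026.

\bibitem{DHMR}
V.~Dani, T.~P. Hayes, C.~Moore, and A.~Russell, ``Codes, lower bounds, and phase transitions in the symmetric rendezvous problem,'' {\em Random Structures \& Algorithms}, vol.~49, 2016. arXiv:1609.01582.

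\bibitem{KR}
A.~Korman and Y.~Rodeh, ``Multi-round cooperative search games with multiple players,'' arXiv preprint, 2018.

\bibitem{Weber3}
R.~Weber, ``Optimal symmetric rendezvous search on three locations,'' {\em Mathematics of Operations Research}, vol.~37, 2012.

\bibitem{Weber4}
R.~Weber, ``The Anderson--Weber strategy is not optimal for symmetric rendezvous search on $K_4$,'' arXiv:0912.0670, 2009.

\bibitem{CFK}
J.~Cembrano, F.~Fischer, and M.~Klimm, ``Faster symmetric rendezvous I: Finitely many locations,'' arXiv:2604.02058, 2026.

\bibitem{BPS}
M.~Bonamy, M.~Pilipczuk, and J.-S. Sereni, ``On the effect of symmetry requirement for rendezvous on the complete graph,'' arXiv:2002.03764, 2020.

\bibitem{Plotkin}
M.~Plotkin, ``Binary codes with specified minimum distance,'' {\em IRE Transactions on Information Theory}, vol.~6, pp.~445--450, 1960.

\bibitem{FKR}
P.~Fraigniaud, A.~Korman, and Y.~Rodeh, ``Parallel Bayesian search with no coordination,'' {\em Journal of the ACM}, 2019.

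\bibitem{MS}
T.~S. Motzkin and E.~G. Straus, ``Maxima for graphs and a new proof of a theorem of Tur\'an,'' {\em Canadian Journal of Mathematics}, vol.~17, pp.~533--540, 1965.

\bibitem{HDVZ}
Q.~Han, D.~Du, J.~Vera, and L.~F. Zuluaga, ``Improved bounds for the symmetric rendezvous value on the line,'' {\em Operations Research}, vol.~56, 2008.

\bibitem{ADL}
S.~Alpern, D.~Du, and P.~Leone, ``Near-tight bounds for symmetric rendezvous on the line refute the 4.25 conjecture,'' arXiv:2612.11977, 2026.

\end{thebibliography}

\end{document}
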